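\documentclass{scrartcl}
\usepackage{amsmath}
\usepackage{cite}
\usepackage[utf8]{inputenc}


\begin{document}
\title{Macroscopic Maxwell demons without feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A system with a sharply defined energy can deliver work in a slow cycle, without any measurement, if its energy shell splits along the way. The known examples have few degrees of freedom, and Parrondo and Granger asked whether a macroscopic one exists. In this paper we construct such an engine and find the limit to its performance. Each splitting removes, on average, an entropy given by the logarithm of the ratio between the arithmetic and geometric means of the temperatures of the pieces. In this way a gas of hard spheres can give up a finite fraction of its energy. We prove that no quasistatic sequence of splittings and mergings does better, up to a logarithmic term that we determine exactly. For a thin initial energy layer, the engine reaches the limit set by Liouville's theorem to leading order.
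\end{abstract}

\section{Introduction}

Kelvin's statement of the second law forbids the extraction of work from a system in equilibrium by means of a cycle. For a canonical ensemble it follows from Liouville's theorem. For an isolated system with a definite energy the traditional argument, which goes back to Hertz \cite{Hertz}, is different: the volume enclosed by the energy shell is an adiabatic invariant, so a slow cycle returns the system to the shell where it started. This argument needs ergodicity.

Sato found a cycle that lowers the mean energy of a microcanonical ensemble in one dimension \cite{Sato}. Marathe and Parrondo \cite{MP} and Vaikuntanathan and Jarzynski \cite{VJ} then introduced the {\em microcanonical Szilard engines}, slow cycles in which the shell of a single particle splits and recombines. Later work extended the effect to finite-time and chaotic motion \cite{AB,SB}, still with few degrees of freedom. Parrondo and Granger \cite{PG} placed these engines in a common framework. They showed that no work is gained if the probabilities of the ergodic components are independent of the energy and no regions of phase space are swapped. They left open the problem of finding a macroscopic engine or proving that there is none.

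Since the first engines appeared, the optimum over {\em all} cyclic dynamics has also been studied. For a microcanonical bath of spins with level spacing $\Delta E\ll kT$, Allahverdyan and Hovhannisyan obtained a maximal work $kT[\ln(kT/\Delta E)+1]$ \cite{AH}. Campisi recently computed the classical optimum for an energy layer \cite{Campisi26}. For an ideal gas it is subextensive at fixed width and tends to the whole energy as the width goes to zero. These optima allow arbitrary rearrangements of phase space, and their practical realization is raised as an open question in \cite{Campisi25}. With local operations of finite duration, on the other hand, quantum lattice systems in equilibrium yield no extensive work \cite{Chiba,Hokkyo}.

The closest precedent of the mechanism used below is due to Holtzman, Arwas and Raz \cite{HAR}. They showed in a small solvable model that a bit can be erased at no cost if the energy is known exactly. They also observed that probability can be concentrated by means of two Hamiltonians that share an energy shell but have different microcanonical measures on it.

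In this paper we solve the problem of \cite{PG} in its original quasistatic setting. We build an engine from a macroscopic body, a piston and some movable walls, and we solve it exactly for any number of particles. We then prove a sharp inequality for every cycle of splittings and mergings, with arbitrary energy-dependent probabilities. It contains the impossibility result of \cite{PG} as a special case and shows that the engine is optimal to leading order.

Section \ref{sec:rules} sets out the rules of quasistatic motion. Section \ref{sec:engine} describes the engine. Section \ref{sec:bound} derives the general inequality and shows that it cannot be improved. Section \ref{sec:layers} treats initial states of finite energy width, and section \ref{sec:conc} discusses the scope of the results.

\section{Basic quasistatic dynamics with walls}\label{sec:rules}

Consider an isolated classical system whose phase space is divided by impenetrable walls into finitely many components $j$. Let $\phi_j(E)$ be the volume of the part of component $j$ with energy below $E$, and let $\omega_j=d\phi_j/dE$. We assume that $\phi_j$ is continuously differentiable and unbounded, with $\omega_j>0$ above the ground energy of the component. Its temperature is defined by $kT_j=\phi_j/\omega_j$.

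As in \cite{PG}, the motion is taken to be ergodic on the shells of each component, and the parameters change infinitely slowly. A process is then made of three kinds of steps (see also \cite{Ott,GRT}).
\begin{itemize}
\item[{\it i)}] In an {\em adiabatic step} the enclosed volume $\phi_j(E)$ of the occupied component is conserved.
\item[{\it ii)}] In a {\em splitting}, thin walls divide a component into pieces, with $\phi=\sum_i\phi_i$. The energy does not change, and the system is caught in piece $i$ with probability $p_i=\omega_i(E)/\omega(E)$.
\item[{\it iii)}] In a {\em merging}, walls are removed at constant energy, and the enclosed volume changes from $\phi_i(E)$ to $\sum_j\phi_j(E)$.
\end{itemize}
These rules are our only dynamical assumption. A {\em cycle} is a finite sequence of such steps, fixed in advance, that starts and ends with the same Hamiltonian and with no walls.

Until section \ref{sec:layers} the system starts on a single shell, with energy $E_0$, temperature $T_0$ and enclosed volume $\phi_0$. The outcome of the cycle is described by
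\begin{equation}
u=\frac{\phi(E_{\rm fin})}{\phi_0},\qquad s=-\ln u ,
\end{equation}
so that $ks$ is the entropy removed. If the heat capacity is positive, $E$ is a convex function of $\ln\phi$ with slope $kT$. The extracted work then obeys
\begin{equation}\label{work}
W_{\rm extr}=E_0-E_{\rm fin}\le kT_0\,s ,
\end{equation}
and the two sides agree for a macroscopic system when $s$ is of order one.

A splitting defines two distributions: the probabilities $p_i$ and the {\em volume fractions} $f_i=\phi_i/\phi$. They are related by $p_i/f_i=T/T_i$, whence $T=\sum_ip_iT_i$. Their relative entropy is
\begin{equation}\label{amgm}
D(p\|f)\equiv\sum_ip_i\ln\frac{p_i}{f_i}=\ln\sum_ip_iT_i-\sum_ip_i\ln T_i .
\end{equation}
If one splitting is followed by one merging, whose fractions and probabilities we mark with a tilde, the rules give
\begin{equation}\label{single}
\frac{\phi_{\rm fin}}{\phi_{\rm init}}=\frac{f_i}{\tilde f_i},\qquad
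\frac{d\phi_{\rm fin}}{d\phi_{\rm init}}=\frac{p_i}{\tilde p_i}.
\end{equation}
The second relation is the slope condition of \cite{PG}. The first shows that the work is governed by the volume fractions. These differ from the probabilities precisely when the pieces have different temperatures at the same total energy.

\section{A macroscopic Szilard engine}\label{sec:engine}

The engine consists of a body with Hamiltonian $H_{\rm B}(z;V)$, where $z$ is its microstate and $V$ its volume, and of $n$ {\em sliders}. Slider $a$ is a particle of mass $M$ and momentum $\pi_a$ on a segment $0\le x_a\le1$, in weak thermal contact with the body. Initially $V=V_0$, and the body and the sliders share one microcanonical ensemble. In particular, the sliders are not a blank memory.

Let $\Omega(E,V)$ be the volume enclosed in the space of $z$ and the momenta $\pi_a$. The adiabat ${\cal E}(V)$ through the initial state is defined by
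\begin{equation}\label{adiabat}
\Omega({\cal E}(V),V)=\phi_0=\Omega(E_0,V_0).
\end{equation}
We only require that the temperature $\Omega/(k\,\partial_E\Omega)$ be not constant along this curve. Choose a smooth profile $V(x)$, and call $T(x)$ the temperature of the adiabat at volume $V(x)$. We take $T(x)$ monotone and not constant.

Slider $a$ can be linked to the piston, for instance by a cam, so that the volume is $V_\lambda(x_a)=V_0+\lambda[V(x_a)-V_0]$, with $0\le\lambda\le1$. At the same time we apply a load that balances the pressure along the adiabat:
\begin{equation}\label{ham}
H=H_{\rm B}(z;V_\lambda(x_a))+\sum_b\frac{\pi_b^2}{2M}+E_0-{\cal E}(V_\lambda(x_a)).
\end{equation}
At total energy $E_0+e$, the enclosed volume per unit length of $x_a$ is $\Omega({\cal E}(V_\lambda)+e,V_\lambda)$. For $e=0$ this equals $\phi_0$ for all $x_a$ and $\lambda$, so the piston is in neutral equilibrium. The density of states per unit length is not uniform, however. For $\lambda=1$ it is $\phi_0/kT(x_a)$.

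The cycle has two stages. In the first we treat the sliders one after another. For each of them we raise $\lambda$ from 0 to 1, insert a wall at $x_a=f_{\rm L}$, and lower $\lambda$ back to 0. The wall creates two compartments $i={\rm L},{\rm R}$ of lengths $f_{\rm L}$ and $f_{\rm R}=1-f_{\rm L}$.

By \eqref{adiabat}, the volume enclosed at energy $E_0$ in any component is $\phi_0$ times the product of the lengths available to the sliders, whatever the value of $\lambda$. Rule {\it i)} then implies that the energy remains exactly $E_0$ throughout this stage. The volume fractions of each splitting are the lengths $f_i$, whereas rule {\it ii)} gives
\begin{equation}\label{probs}
p_i=\frac{\int_i dx/T(x)}{\int_0^1dx/T(x)}\neq f_i ,
\end{equation}
regardless of the compartments occupied by the other sliders. At the end of the stage the body is back in its initial state and no work has been done. The sliders store a word $w=(w_1,\dots,w_n)$ of independent biased bits, with probability $p_w=\prod_ap_{w_a}$. This is a macroscopic counterpart of the concentration of probability found in \cite{HAR}.

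The second stage is the usual conversion of biased bits into work \cite{Bennett}. We move every wall slowly from $f_{\rm L}$ to $p_{\rm L}$ and then remove them all. With $f_w=\prod_af_{w_a}$, rule {\it i)} gives $f_w\phi_0=p_w\Omega(E_{\rm fin},V_0)$. Therefore
\begin{equation}\label{engine}
s=\sum_{a=1}^n\ln\frac{p_{w_a}}{f_{w_a}},\qquad
\langle s\rangle=n\,D(p\|f)>0 .
\end{equation}
No operation has depended on $w$, and the result is exact for a body of any size. With a single slider and a macroscopic body the mean work is $kT_0D(p\|f)$.

The largest value of $D(p\|f)$ for temperatures within a factor $r$ of each other follows from \eqref{amgm}. Choose units so that $1\le T_i\le r$. Concavity gives $\ln T_i\ge(T_i-1)\ln r/(r-1)$, and hence $D\le\ln T-(T-1)\ln r/(r-1)$. Maximizing over $T$ we obtain
\begin{equation}\label{specht}
D(p\|f)\le\sigma_r\equiv\frac{\ln r}{r-1}-1-\ln\frac{\ln r}{r-1}.
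\end{equation}
This is Specht's reverse inequality of the means \cite{Specht}, and the same constant appears in the theory of differential privacy \cite{DDR}. Equality holds for two pieces with temperatures in the ratio $r$, when the hotter one has probability $1/\ln r-1/(r-1)$. The engine approaches this value as $T(x)$ approaches a step located at the wall.

As an example, take $N$ hard spheres. Then $\Omega=Z(V)E^c$, with $c=(3N+n)/2$ and $Z(V)$ proportional to the configurational volume. Along the adiabat ${\cal E}(V)=E_0[Z(V_0)/Z(V)]^{1/c}$, and the temperature is ${\cal E}/ck$. Any profile $T(x)\le T_0$ can thus be produced by expansion. Since $E_{\rm fin}=E_0e^{-s/c}$, Eq.~\eqref{engine} gives
\begin{equation}
\langle W_{\rm extr}\rangle=E_0\Big[1-\Big(\sum_ip_i^{1-1/c}f_i^{1/c}\Big)^n\Big].
\end{equation}
If $n/N\to\nu>0$ with the profile fixed, the law of large numbers yields
\begin{equation}\label{extensive}
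\frac{W_{\rm extr}}{E_0}\longrightarrow1-\exp\Big[-\frac{2\nu}{3+\nu}D(p\|f)\Big]
\end{equation}
in probability. The work is extensive. For $\nu=1$ and $r=2$, where $\sigma_r\approx0.060$, almost $3\%$ of the energy can be extracted. The fraction tends to one as $r\to\infty$.

\section{Bounding the loss of enclosed volume}\label{sec:bound}

We now ask whether some other cycle can do better. It may contain any number of splittings and mergings, in any order, and the probabilities may depend on the energy in any way.

Consider a splitting at energy $E$, and ignore the pieces that are inaccessible at that energy. Let $f_i(\Delta)$ be the share of piece $i$ in the volume of the layer between $E-\Delta$ and $E$:
\begin{equation}
f_i(\Delta)=\frac{p_i\theta_i}{\sum_jp_j\theta_j},\qquad
\theta_i(\Delta)=\frac{\phi_i(E)-\phi_i(E-\Delta)}{\omega_i(E)} .
\end{equation}
For $\Delta=\infty$ these are $f_i$ and $kT_i$. We define the {\em contrast} of the splitting as
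\begin{equation}\label{contrast}
\sigma(E)=\sup_{0<\Delta\le\infty}D(p\|f(\Delta))
=\sup_{0<\Delta\le\infty}\Big[\ln\sum_ip_i\theta_i-\sum_ip_i\ln\theta_i\Big].
\end{equation}
We say that the splitting has {\em ratio at most $r$} if $\theta_i(\Delta)\le r\theta_j(\Delta)$ for all $i$, $j$ and $\Delta$. In that case the argument leading to \eqref{specht} gives $\sigma\le\sigma_r$.

In the cases of interest these quantities depend only on the probabilities and temperatures. Suppose that, for every $\Delta$, both $\theta_i$ and $T_i/\theta_i$ are ordered in the same way as $T_i$. The inequalities of Chebyshev and Jensen give
\[
\sum_ip_iT_i\ge\Big(\sum_ip_i\theta_i\Big)\sum_ip_i\frac{T_i}{\theta_i}
\ge\Big(\sum_ip_i\theta_i\Big)\exp\sum_ip_i\ln\frac{T_i}{\theta_i}.
\]
The supremum in \eqref{contrast} is then reached at $\Delta=\infty$. Thus $\sigma$ is given by \eqref{amgm}, and the ratio is $T_{\max}/T_{\min}$. The ordering holds in the following cases.
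\begin{itemize}
\item For pieces with a common constant heat capacity $ck>k$,
\[
\theta_i=\int_0^\Delta\Big(1-\frac{t}{ckT_i}\Big)_+^{c-1}dt,\qquad
\frac{\theta_i}{kT_i}=1-\Big(1-\frac{\Delta}{ckT_i}\Big)_+^{c},
\]
where $y_+=\max(y,0)$. The first expression increases with $T_i$ and the second decreases.
\item For hard spheres linked to a slider, $\theta_i$, $T_i$ and $\theta_i/T_i$ are weighted averages of the corresponding local values over compartment $i$. A monotone profile therefore preserves the ordering.
\item For macroscopic phases, $\omega_i(E-t)/\omega_i(E)\to e^{-t/kT_i}$ uniformly for bounded $t$. Since $\theta_i$ increases with $\Delta$ up to $kT_i$, its ratio to $kT_i(1-e^{-\Delta/kT_i})$ tends to one uniformly in $\Delta$. This function has the required ordering, so the conclusions hold in the limit.
\end{itemize}

Let $\Sigma$ be the sum of the contrasts of the splittings that a trajectory undergoes, averaged over trajectories. Our main result is that {\em for every cycle and every nonincreasing function $g$,}
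\begin{equation}\label{main}
\langle g(u)\rangle\le\Sigma+\ln\int_0^1e^{g(v)}\,dv .
\end{equation}

To prove it, take $\phi_0$ as the unit of volume. Replacing $g$ by $\max\{g,g(1)\}$ can only increase the left side and leaves the right side unchanged. Adding a constant to $g$ shifts both sides equally. We may therefore assume that $g\ge0$ and that $g(v)=0$ for $v\ge1$.

At any stage the state is a pair $(j,v)$ with $v=\phi_j(E)$, and only finitely many states can be reached from the initial shell. A {\em test function} $h$ is a collection of nonnegative, nonincreasing functions $h_j(v)$, one for each component. Its size is
\begin{equation}
{\cal I}[h]=\sum_j\int_0^\infty\big(e^{h_j(v)}-1\big)\,dv .
\end{equation}
We claim that, given a test function $h$ after a step, there is a test function $h^-$ before the step such that
\begin{equation}\label{claim}
{\cal I}[h^-]\le{\cal I}[h],\qquad
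\langle h\,|\,j,v\rangle\le h^-_j(v)+\sigma
\end{equation}
for every reachable state $(j,v)$. Here $\langle h\,|\,j,v\rangle$ is the conditional mean of $h$ after the step, and $\sigma=0$ unless the step splits component $j$. Simultaneous steps in different components can be treated one at a time.

In an adiabatic step, and in components that a step does not affect, take $h^-=h$. In a merging, take $h^-_i(\phi_i(E))=h(\phi(E))$. Both relations in \eqref{claim} are then equalities, the first because $\sum_i\omega_i=\omega$.

In a splitting, let $E_b$ be the reachable energies of the component that splits, and define
\begin{equation}\label{gamma}
\gamma_b=\sum_ip_i(E_b)\,h_i(\phi_i(E_b))-\sigma(E_b).
\end{equation}
Let $h^-(\phi(E))$ be the largest of zero and the numbers $\gamma_b$ with $E_b\ge E$. This is the construction of Riesz's rising sun lemma. The function $h^-$ is nonincreasing and satisfies the second relation in \eqref{claim}.

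The set where $h^-$ is positive is a union of disjoint intervals $(E_b-\Delta,E_b]$, the lowest of which has $\Delta=\infty$. On each of them $h^-$ equals the number $\gamma_b$ of the right endpoint. Fix one such interval, and write $\eta_i=h_i(\phi_i(E_b))$. By \eqref{contrast} and Jensen's inequality,
\begin{equation}\label{jensen}
\gamma_b\le\sum_ip_i\ln\frac{f_i(\Delta)e^{\eta_i}}{p_i}\le\ln\sum_if_i(\Delta)e^{\eta_i}.
\end{equation}
Exponentiate, subtract one, and multiply by the volume of the layer. Since $h_i\ge\eta_i$ below $\phi_i(E_b)$, we get
\[
(e^{\gamma_b}-1)\big[\phi(E_b)-\phi(E_b-\Delta)\big]
\le\sum_i\int_{\phi_i(E_b-\Delta)}^{\phi_i(E_b)}\big(e^{h_i(v)}-1\big)\,dv .
\]
Summing over the disjoint intervals proves the first relation in \eqref{claim}.

Now start with $h=g$ at the end of the cycle and apply \eqref{claim} backwards. We obtain an initial test function $h^0$ with $\langle g(u)\rangle\le h^0(1)+\Sigma$. Because $h^0$ is nonincreasing,
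\[
e^{h^0(1)}-1\le{\cal I}[h^0]\le{\cal I}[g]=\int_0^1e^{g(v)}dv-1 ,
\]
which completes the proof of \eqref{main}.

Let us draw three consequences. The first concerns the mean. If $\langle s\rangle=m\ge1$, the choice $g(v)=-(1-1/m)\ln v$ gives
\begin{equation}\label{mean}
\langle s\rangle-1-\ln\langle s\rangle\le\Sigma .
\end{equation}
The left side increases for $\langle s\rangle\ge1$, and substitution shows that in all cases
\begin{equation}\label{mean2}
\langle s\rangle\le\Sigma+\ln(1+\Sigma)+2 .
\end{equation}
The engine of section \ref{sec:engine} has $\langle s\rangle=\Sigma$ for hard spheres, so it is optimal up to the logarithmic term. Extensive work requires an extensive total contrast. If all splittings have zero contrast, \eqref{work} and \eqref{mean} give $\langle W_{\rm extr}\rangle\le kT_0$, however long the cycle may be.

Second, the logarithmic term is absent if the fractions $\tilde f_i$ of every merging are independent of the energy. To see this, assign weights $\mu_j$ to the components, going backwards from $\mu=1$ at the end of the cycle. The pieces that merge into a component of weight $\mu$ receive the weights $\tilde f_i\mu$. A component that splits receives the sum of the weights of its pieces. The total weight is conserved, so the initial component also has weight one. The quantity $\ln(\mu_j/\phi_j)$ is unchanged by adiabatic steps and mergings. In a splitting its mean increases by
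\[
\sum_ip_i\ln\frac{\mu_i}{\mu f_i}=D(p\|f)+\sum_ip_i\ln\frac{\mu_i}{\mu p_i}\le\sigma .
\]
Hence $\langle s\rangle\le\Sigma$, and within this class the hard-sphere engine is exactly optimal. If the splitting probabilities are also constant, then $\Sigma=0$ and we recover the impossibility result of \cite{PG}.

Third, the limit is not exceeded by typical trajectories either. Suppose that each trajectory undergoes at most $n$ splittings, all of ratio at most $r>1$. Then, for $\zeta>0$,
\begin{equation}\label{tail}
{\rm Prob}\big[s\ge n(\sigma_r+\zeta)\big]\le\exp\Big[-\frac{2n\zeta^2}{\ln^2r+4\zeta}\Big].
\end{equation}
For the proof, fix $\alpha>0$ and put $q=1+1/\alpha$ and $\ln\kappa=\sigma_r+\alpha\ln^2r/8$. Repeat the backward construction with ${\cal I}[h]=\sum_j\int h_j^q\,dv$ and $\gamma_b=\kappa^{-1/q}\sum_ip_i\eta_i$. H\"older's inequality replaces \eqref{jensen}:
\[
\Big(\sum_ip_i\eta_i\Big)^q
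\le\Big[\sum_ip_i\Big(\frac{p_i}{f_i(\Delta)}\Big)^\alpha\Big]^{1/\alpha}\sum_if_i(\Delta)\eta_i^q
\le\kappa\sum_if_i(\Delta)\eta_i^q .
\]
The last step uses Hoeffding's lemma \cite{Hoeffding}, which states that $\ln\langle e^{\alpha X}\rangle\le\alpha\langle X\rangle+\alpha^2l^2/8$ if $X$ is confined to an interval of length $l$. Here $X=\ln[p_i/f_i(\Delta)]$ has $l\le\ln r$ and $\langle X\rangle\le\sigma_r$. As before, ${\cal I}$ does not grow backwards, and each splitting now costs a factor $\kappa^{1/q}$. Thus $\langle h(u)\rangle^q\le\kappa^n\int h^q\,dv$. Taking for $h$ the indicator of $v\le e^{-n(\sigma_r+\zeta)}$, and $\alpha=4\zeta/\ln^2r$, gives \eqref{tail}.

It remains to show that {\em inequalities \eqref{main} and \eqref{mean} are sharp for any number of hard spheres and a single slider}. Let $\rho$ be a continuous, positive, nonincreasing probability density on $[0,1]$. Link the slider as in \eqref{ham}, with $T(x)=T_0\rho(1)/\rho(x)$, and divide its segment into $J$ equal compartments. Then $f_i=1/J$ and $p_i=\int_i\rho\,dx$. By Jensen's inequality,
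\begin{equation}\label{cost}
\Sigma=D(p\|f)\le\int_0^1\rho\ln\rho\,dx .
\end{equation}

Next, slowly make the volume and the load constant within each compartment. Choose the volume $V_i$ so that ${\cal E}(V_i)=K_i\equiv\epsilon^iE_0$, with $0<\epsilon<1$, and choose the potential energy $U_i=K_1+\dots+K_{i-1}$. Then
\[
\phi_i(E)=\frac{\phi_0}{J}\Big(\frac{E-U_i}{K_i}\Big)_+^c ,
\]
and by rule {\it i)} a system in compartment $i$ has energy $U_i+K_i$. At this energy the compartments $j>i$ are inaccessible, while each $j\le i$ encloses a volume between $\phi_0/J$ and $(1-\epsilon)^{-c}\phi_0/J$. Remove the walls and return slowly to the initial Hamiltonian. With probability $p_i$, the result is
\begin{equation}
\frac iJ\le u\le\frac iJ\,(1-\epsilon)^{-c}.
\end{equation}
The jumps of the volume and the load can be smoothed over thin layers, with an arbitrarily small change in $u$.

As $\epsilon\to0$ and then $J\to\infty$, the distribution of $u$ tends to $\rho$. For bounded continuous $g$, take $\rho\propto e^g$. Then $\int g\rho=\int\rho\ln\rho+\ln\int e^g$, so by \eqref{cost} equality is approached in \eqref{main}. Likewise, the density $\rho(v)=v^{1/m-1}/m$ has $\langle s\rangle=m$ and $\int\rho\ln\rho=m-1-\ln m$. Cutting off its singularity at a high value and normalizing shows that \eqref{mean} is sharp. For $m=1$ this cycle has zero contrast, and it extracts a work that approaches $kT_0$ from a macroscopic gas.

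\section{The engine on an energy layer}\label{sec:layers}

A real preparation has a finite width. Let the initial ensemble be uniform on the layer $\phi_0\le\phi\le(1+\delta)\phi_0$, whose energy width is approximately $kT_0\delta$ for small $\delta$. We continue to measure $u$ and $s$ relative to $\phi_0$. Liouville's theorem gives ${\rm Prob}[u\le v]\le v/\delta$, and therefore the known bound \cite{AH,Campisi26}
\begin{equation}\label{liouville}
\langle s\rangle\le\ln(1/\delta)+1 .
\end{equation}
We now show that the hard-sphere engine reaches it to leading order. Fix a profile with $T_0/r\le T(x)\le T_0$, and write $D=D(p\|f)$.

Between the treatments of two sliders, describe the state by $v=\Omega(E,V_0)/\phi_0$. When the next slider is fully linked, the energy is $E_0+e$, where
\[
v=\sum_if_iv_i(e),\qquad
v_i(e)=\frac1{f_i}\int_i\Big(1+\frac{e}{ckT(x)}\Big)^cdx .
\]
Inserting the wall and unlinking the slider sends $v$ to ${\cal U}_i(v)=v_i(e(v))$, with probability $f_i\,{\cal U}_i'(v)$. These maps are increasing, with ${\cal U}_i(1)=1$ and ${\cal U}_i'(1)=p_i/f_i$. In particular $e$ stays nonnegative, and all splittings have ratio at most $r$.

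For $e\ge0$, the logarithmic derivatives of $dv_i/de$ and $dv/de$ with respect to $e$ are both averages of $(c-1)/(ckT(x)+e)$. They therefore lie between $0$ and $r/kT_0$. Moreover $dv/de\ge1/kT_0$. It follows that $|d\ln{\cal U}_i'/dv|\le r$, and so
\begin{equation}\label{distortion}
\frac{p_i}{f_i}e^{-r(v-1)}\le{\cal U}_i'(v)\le\frac{p_i}{f_i}e^{r(v-1)}\qquad(v\ge1).
\end{equation}
These bounds do not involve $N$. For fixed $n$ they give $\langle s\rangle=nD+O(\delta)$ uniformly in $N$. Thus an engine with one slider tolerates a width equal to a fixed fraction of $kT_0$, however large the gas.

For large $n$, assume that
\begin{equation}\label{width}
\ln(1/\delta)\ge nD+t+3\ln n,\qquad t=\sqrt{n\ln n}\,\ln r .
\end{equation}
Put $L_a=\prod_{b\le a}p_{w_b}/f_{w_b}$, and call a word {\em good} if $\ln L_a\le nD+t$ for all $a\le n$. Under the law $p_w$, the increments of $\ln L_a$ are independent, have mean $D$, and lie in an interval of length $\ln r$. Hoeffding's maximal inequality \cite{Hoeffding} bounds the probability that some partial sum exceeds its mean by $t$ by $\exp[-2t^2/(n\ln^2r)]$. The bad words thus have probability at most $n^{-2}$ under $p_w$.

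Let $\epsilon=2n^{-3}$, and take $n$ so large that $rn\epsilon\le\ln2$. Along a good word $\delta L_a\le n^{-3}$. Induction with \eqref{distortion} shows that the state $v^{(a)}$ after $a$ sliders satisfies
\[
0\le v^{(a)}-1\le\delta L_ae^{ar\epsilon}\le\epsilon .
\]
Using \eqref{distortion} again, the actual probability of a good word is at least $p_we^{-rn\epsilon}$. The actual law of $w$ is therefore within $(1+2r)/n^2$ of $p_w$ in total variation.

The second stage of the cycle gives $s=\ln L_n-\ln v^{(n)}$. For good words the last term is at most $\epsilon$ in magnitude. For every word, $f_i\,{\cal U}_i(v)\le v$ implies $1\le v^{(n)}\le(1+\delta)/f_w$, so that $|s|=O(n)$. We conclude that, under \eqref{width},
\begin{equation}\label{robust}
\langle s\rangle=nD+O(1/n),
\end{equation}
uniformly in $N$. Also $s/n\to D$ in probability, so \eqref{extensive} remains valid.

Finally, consider all cycles in which each trajectory undergoes at most $n$ splittings, of ratio at most $r$. Equation \eqref{mean2} applies to every shell of the layer, with $\Sigma\le n\sigma_r$, and \eqref{liouville} holds as well. Conversely, we can choose $D$ arbitrarily close to $\sigma_r$ and operate as many of the $n$ sliders as \eqref{width} permits. {\em For hard spheres with $n$ sliders and fixed $r>1$, the optimum over all these cycles is therefore}
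\begin{equation}\label{final}
\sup\,\langle s\rangle=(1+o(1))\,\min\big\{n\sigma_r,\ \ln(1/\delta)\big\}
\end{equation}
{\em as $n\to\infty$ and $\delta\to0$, uniformly in the number of spheres.}

\section{Conclusions: from one particle to many}\label{sec:conc}

Macroscopic microcanonical Szilard engines exist within the quasistatic theory. They operate by splitting the energy shell into pieces that have comparable probabilities and different temperatures, which a piston in neutral equilibrium can provide. Inequality \eqref{main} gives the exact limit to what a given total contrast can achieve.

It was suggested in \cite{PG} that phase transitions, whose critical points depend on temperature, might supply the energy-dependent probabilities that an engine needs. Our bound shows how much can be expected from them. Macroscopic phases that coexist at a common temperature have vanishing contrast. A fixed number of such splittings yields at most $kT_0$ in the macroscopic limit.

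There is no conflict with the second law. The cycle spreads the energy distribution, so it cannot be repeated indefinitely without a new preparation. By \eqref{final}, extensive work requires both an extensive number of splittings, at fixed $r$, and an exponentially thin initial layer. This agrees with the subextensive work found at fixed width in \cite{AH,Campisi26}.

The results rest on the three rules of section \ref{sec:rules}. As in \cite{PG}, ergodicity within each component is assumed, and we have not estimated how slow the cycle must be. The upper bounds concern impenetrable walls. Their extension to barriers of finite height, which split different shells at different times, and to components that leak into one another \cite{GRT}, remains open.

\end{document}
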